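\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmab}{Lemma}
\renewcommand{\thelemmab}{\Alph{lemmab}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\HS}{\mathrm{HS}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Liminf}{Liminf}

\begin{document}

\title[Temperedness and asymptotic Schur orthogonality]{Temperedness and asymptotic Schur orthogonality for non-reductive real algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $c$-temperedness, in the sense of Kazhdan and Yom Din, is strictly stronger than temperedness. Every connected real algebraic group which is not CCR has an irreducible tempered representation for which asymptotic Schur orthogonality fails, whatever averaging measures are used. In the other direction, all irreducible unitary representations of connected nilpotent-by-compact Lie groups are $c$-tempered. These results determine the amenable real algebraic groups on which the two notions coincide, and reduce the question for all other real algebraic groups to the semisimple case.
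\end{abstract}

\subjclass[2020]{22D10, 22E27, 22E45, 43A30}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a unimodular locally compact group and let $\pi$ be an irreducible unitary representation of $G$ on a Hilbert space $\cH$. If $\pi$ is square integrable, the integral of $|\langle\pi(g)v,w\rangle|^2$ over $G$ is a constant multiple of $\|v\|^2\|w\|^2$. Otherwise the integral diverges, and one looks for positive Borel measures $\nu_n$ on $G$ such that
\begin{equation}\label{aso}
\lim_{n\to\infty}\int_G|\langle\pi(g)v,w\rangle|^2\diff\nu_n(g)=\|v\|^2\|w\|^2
\quad\text{for all } v,w\in\cH .
\end{equation}
Such a formula is called an asymptotic Schur orthogonality relation.

In \cite{KY}, Kazhdan and Yom Din introduced a F\o lner type condition on $\pi$, called $c$-temperedness. It implies \eqref{aso}, with $\nu_n$ proportional to the Haar measure of a bounded set. It also implies that $\pi$ is tempered, that is, weakly contained in $L^2(G)$. For the trivial representation, both properties amount to the amenability of $G$. For general $\pi$, they pointed out that $c$-temperedness is a priori the stronger property, and conjectured that the two are equivalent when $G$ is semisimple. This leaves two questions: \emph{is $c$-temperedness really stronger than temperedness, and on which groups, beyond the semisimple ones, do the two notions agree?}

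For semisimple groups, relations of this kind go back to Midorikawa \cite{Mi}. The case of $K$-finite vectors is treated in \cite{KY,AL}, and \cite{KY} proves the conjecture for $\mathrm{SL}_2(\R)$, among other cases. Boundary representations of hyperbolic groups are studied in \cite{BG}. Less is known in the presence of a unipotent radical. For the Euclidean motion group the relevant asymptotics are those of Agmon and H\"ormander \cite{AH}. For nilpotent groups there are exact orthogonality relations modulo the center \cite{MW}, or along a suitable submanifold \cite{Pe}, and Mandal and Mondal \cite{MM} proved $c$-temperedness for Heisenberg groups.

In this paper we answer the first question. For real algebraic groups we also answer the second, up to the semisimple conjecture itself, which we do not address. Write $G=U\rtimes L$, where $U$ is the unipotent radical and $L$ is reductive. Everything depends on the condition
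\begin{equation}\label{C}
\text{the image of $L$ in $\mathrm{GL}(\mathfrak u)$ is relatively compact.}\tag{C}
\end{equation}
It is known to characterize the CCR property of $G$ \cite{Li}, although we shall not use this fact.

When \eqref{C} fails, we construct an irreducible tempered representation $\pi$ and vectors $v_0$, $v_T$, $w_T$ such that
\[
|\langle\pi(g)v_T,w_T\rangle|\leqslant C|\langle\pi(g)v_0,v_0\rangle|\quad\text{for all } g\in G,
\qquad \lim_{T\to\infty}\|v_T\|\,\|w_T\|=\infty .
\]
Since the inequality is pointwise, it excludes \eqref{aso} for every choice of the measures $\nu_n$. This happens for the solvable group $\R^2\rtimes \mathrm{SO}_0(1,1)$, for $\R^n\rtimes\mathrm{SL}_n(\R)$ with $n\geqslant2$, and for the Poincar\'e group, where $\pi$ is a massless scalar representation.

When \eqref{C} holds, $G$ is an almost direct product of a semisimple group and a nilpotent-by-compact group. We prove that all irreducible unitary representations of the second factor are $c$-tempered, with an estimate valid for all Hilbert--Schmidt operators; see Theorem \ref{th-nil}. This covers all connected nilpotent Lie groups and all connected Cartan motion groups. The proof integrates one layer of a central series at a time, in the manner of Kirillov's induction (compare \cite{Pe}). Each layer is handled by the Moyal identity and the Agmon--H\"ormander estimates.

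The paper is organized as follows. Section 2 fixes the notation. In Section 3 we prove a Fourier restriction theorem for nilpotent-by-compact groups, and in Section 4 we construct the representations used as counterexamples. The main theorems are stated in Section 5. Section 6 shows that the restriction estimate has the correct order of growth. Sections 7, 8 and 9 contain the proofs of Theorem \ref{th-nil}, of an inversion formula, and of Theorem \ref{th-main}. Two technical lemmas are proved in an appendix.

\section{Notations and Preliminaries}

All groups are second countable. Inner products are linear in the first variable, and $v\otimes w^*$ is the operator $u\mapsto\langle u,w\rangle v$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{$c$-tempered representations}
Let $G$ be unimodular and let $(\pi,\cH)$ be an irreducible unitary representation. For an operator $A$ of finite rank on $\cH$ and a Borel set $F\subset G$, put
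\[
m_A(g)=\Tr(\pi(g)A),\qquad I_A(F)=I^\pi_A(F)=\int_F|m_A(g)|^2\diff g .
\]
We write $I_{v,w}$ when $A=v\otimes w^*$, in which case $m_A(g)=\langle\pi(g)v,w\rangle$.

Following \cite{KY}, we say that $\pi$ is \emph{$c$-tempered} if there are a unit vector $v_0$ and relatively compact measurable neighborhoods $F_n$ of $1$ with the following properties, where $c_n=I_{v_0,v_0}(F_n)$. For all $v,w\in\cH$ and every compact $\Omega\subset G$,
\begin{gather}
\sup_n c_n^{-1}I_{v,w}(F_n)<\infty,\label{ct1}\\
\lim_{n\to\infty}\ \sup_{g,h\in\Omega}c_n^{-1}I_{v,w}(F_n\mathbin{\triangle}gF_nh)=0.\label{ct2}
\end{gather}
By the uniform boundedness principle, \eqref{ct1} is equivalent to
\begin{equation}\label{ct3}
I_{v,w}(F_n)\leqslant Cc_n\|v\|^2\|w\|^2 .
\end{equation}

As shown in \cite{KY}, these conditions imply \eqref{aso} with $\diff\nu_n=c_n^{-1}1_{F_n}\diff g$. Indeed, the forms
\[
\int_G\langle\pi(g)v,w\rangle\overline{\langle\pi(g)v',w'\rangle}\diff\nu_n(g)
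\]
are uniformly bounded. By \eqref{ct2}, each pointwise limit point is $G$-invariant in $(v,v')$ and in $(w,w')$. By Schur's lemma it is a multiple of $\langle v,v'\rangle\langle w',w\rangle$, and evaluation at $v_0$ shows that the multiple is $1$.

We also need projective representations, that is, continuous homomorphisms $G\to\mathrm{PU}(\cH)$. They are genuine representations of central extensions of $G$ by the circle $\mathbb T$. The quantities $|m_A|$ and $I_A$ remain well defined for them.

\subsection{Real algebraic groups}
By a \emph{connected real algebraic group} we mean the identity component, for the Lie group topology, of the real points of a linear algebraic group over $\R$. Such a group is a semidirect product $G=U\rtimes L$. Here $U$ is unipotent, and $L$ is connected reductive and acts completely reducibly on the Lie algebra $\mathfrak u$ of $U$; see \cite{Mo}.

We fix an Iwasawa decomposition $L=K\exp(\mathfrak a)N_L$ and write $l=\kappa(l)e^{H(l)}n(l)$. The half-sum of the positive restricted roots, counted with multiplicity, is denoted by $\rho$. We have $L=K\exp(\mathfrak a)K$, and $\mathfrak a$ is diagonalizable over $\R$ in every algebraic representation. Recall (see \cite{Kn}) that
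\begin{equation}\label{jac}
\int_Kf(\kappa(l^{-1}k))\,e^{-2\rho(H(l^{-1}k))}\diff k=\int_Kf(k)\diff k .
\end{equation}

\subsection{Layered groups}
A \emph{layered group of length $m$} is a Lie group $G$ with closed normal subgroups
\[
\{1\}=N_0\subset N_1\subset\dots\subset N_m=N
\]
such that $G/N$ is compact and each $V_j=N_j/N_{j-1}$ is a vector group, possibly zero, which is central in $N/N_{j-1}$. We fix on each $V_j$ a Euclidean norm invariant under conjugation by $G$. Such a group is unimodular, and the $N_j$ are connected, simply connected and nilpotent. If $m\geqslant1$, then $\overline G=G/N_1$ is layered of length $m-1$. For $R=(R_1,\dots,R_m)$ we write $\overline R=(R_2,\dots,R_m)$.

A set $F\subset G$ is \emph{$R$-thin} if, for every $j$, its image in $G/N_{j-1}$ meets each coset of $V_j$ in a set of diameter at most $2R_j$. Subsets and two-sided translates of $R$-thin sets are $R$-thin.

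The \emph{boxes} $B(R)$ are defined by induction on $m$. If $m=0$, we put $B=G$. Otherwise we fix a Borel section $s\colon\overline G\to G$ with $s(1)=1$ which sends compact sets to relatively compact sets. With $\overline B$ denoting the boxes of $\overline G$, we put
\[
B(R)=\{t\,s(x):\ t\in V_1,\ |t|\leqslant R_1,\ x\in\overline B(\overline R)\}.
\]
This is a relatively compact $R$-thin Borel set containing $1$.

In all limits the $R_j$ run through the powers of $2$, and we use the iterated lower limit
\[
\Liminf_R=\liminf_{R_m\to\infty}\cdots\liminf_{R_1\to\infty}.
\]
A property holds \emph{eventually} if it holds for all large $R_m$, all $R_{m-1}$ large in terms of $R_m$, and so on down to $R_1$. Finitely many properties which hold eventually also hold eventually at the same time.

An \emph{embedding} $G'\to G$ of layered groups of the same length is an injective continuous homomorphism for which $N'_j$ is the preimage of $N_j$ and the induced maps $V_j'\to V_j$ are isometric. The preimage of an $R$-thin set under an embedding is $R$-thin. The next two lemmas are proved in the appendix.

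\begin{lemma}\label{absorb}
Let $G'\to G$ be an embedding, with boxes $B'$ and $B$. If $\Omega\subset G$ is compact and $0<\alpha<\alpha'$, then eventually $\Omega B'(\alpha R)\Omega\subset B(\alpha'R)$.
\end{lemma}

\begin{lemma}\label{AHlemma}
Let $E$ be a Euclidean space and let $\cO\subset E^*$ be a closed orbit of a Lie group acting by affine isometries. Let $\mu$ be a positive multiple of its surface measure, and put $d=\dim E-\dim\cO$. For $f\in L^1(\mu)\cap L^2(\mu)$, set $\widehat{f\mu}(t)=\int_\cO e^{i\langle x,t\rangle}f(x)\diff\mu(x)$. Then
\begin{gather}
\int_{|t-t_0|\leqslant r}|\widehat{f\mu}(t)|^2\diff t\leqslant Cr^d\|f\|^2_{L^2(\mu)}\qquad(r\geqslant1,\ t_0\in E),\label{AH1}\\
\liminf_{r\to\infty}r^{-d}\int_{|t|\leqslant r}|\widehat{f\mu}(t)|^2\diff t\geqslant c\|f\|^2_{L^2(\mu)}.\label{AH2}
\end{gather}
\end{lemma}

\section{The Fourier restriction theorem}\label{sec-res}

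Let $G$ be a layered group of length $m\geqslant1$ and let $(\pi,\cH)$ be an irreducible projective representation. We first describe the effect of integrating $|m_A|^2$ over the layer $V=V_1$.

For $t,t'\in V$, the commutator of $\pi(t)$ and $\pi(t')$ is a scalar $e^{i\omega(t,t')}$, where $\omega$ is a $G$-invariant alternating bilinear form. Let $V^0$ be its radical and $V^s$ the orthogonal complement of $V^0$. Both are normal subgroups of $G$.

\smallskip
{\bf The symplectic part.}
By the Stone--von Neumann theorem, $\cH=\mathcal S\otimes\cH'$, where $V^s$ acts on $\mathcal S$ by the Schr\"odinger representation and trivially on $\cH'$. Each $\pi(g)$ normalizes the algebra $\pi(V^s)''=\mathcal B(\mathcal S)\otimes1$, whose automorphisms are inner. Therefore
\[
\pi(g)=W(g)\otimes\pi'(g),
\]
where $W$ and $\pi'$ are projective representations of $G$ and $\pi'$ is irreducible. The representation $\pi'$ is scalar on $V^s$. The representation $W$ is scalar on $V^0$, because $\pi(V^0)$ commutes with $\pi(V^s)$. For trace class operators $X$ on $\mathcal S$, the Moyal identity \cite{Fo} reads
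\begin{equation}\label{moyal}
\int_{V^s}|\Tr(W(t)X)|^2\diff t=c_W\|X\|_{\HS}^2,\qquad c_W>0 .
\end{equation}

Fix an orthonormal basis $(e_a)$ of $\mathcal S$. An operator $A$ of finite rank on $\cH$ has entries $A_{ab}$ of finite rank on $\cH'$, and $\sum_{a,b}\|A_{ab}\|^2_{\HS}=\|A\|^2_{\HS}$. Let $X_A(g)$ be the partial trace of $(1\otimes\pi'(g))A$ over $\cH'$. It is a trace class operator on $\mathcal S$, defined up to a phase, with entries $\Tr(\pi'(g)A_{ab})$. For $t^s\in V^s$ and $t^0\in V^0$ we have
\begin{equation}\label{split}
|m_A(t^st^0g)|=\bigl|\Tr\bigl(W(t^s)W(g)X_A(t^0g)\bigr)\bigr| .
\end{equation}

\smallskip
{\bf The abelian part.}
In the central extension of $G$ defined by $\pi'$, the preimage of $V^0$ is an abelian normal subgroup isomorphic to $V^0\times\mathbb T$. Its characters which restrict to the identity on $\mathbb T$ form an affine space, which we identify with $(V^0)^*$.

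The group $G$ acts on this space by affine isometries. The subgroup $V$ acts trivially, and $N$ acts by translations, through a continuous homomorphism $\chi\colon N\to(V^0)^*$. Since $\chi(N)$ is a linear subspace and $G/N$ is compact, all $G$-orbits are closed. Mackey's theorem \cite{Ma} then shows that $\pi'$ is induced from an irreducible projective representation $\sigma$ of the stabilizer $G'$ of a point $\xi$. The representation $\sigma$ is scalar on $V$, so we regard it as a projective representation of $\overline G'=G'/V$.

Put $N_j'=G'\cap N_j=\ker(\chi|_{N_j})$. This group is connected, being the kernel of a homomorphism from a simply connected nilpotent Lie group to a vector group. Hence $N'_j/N'_{j-1}$ is a linear subspace of $V_j$. Moreover $G'N$ is the stabilizer of the affine subspace $\xi+\chi(N)$, so it is closed and $G'/N'_m\simeq G'N/N$ is compact. Thus $\overline G'$ is a layered group of length $m-1$, embedded in $\overline G$.

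Let $\cO=G\xi$, and choose a Borel map $\gamma\colon\cO\to G$ with $\gamma(x)\xi=x$. The groups $\overline G$ and $\overline G'$ are unimodular. We may therefore normalize the surface measure $\mu$ of $\cO$ so that
\begin{equation}\label{weil}
\int_{\overline G}f(g)\diff g=\int_\cO\int_{\overline G'}f(h\gamma(y)^{-1})\diff h\diff\mu(y).
\end{equation}
We have $\cH'=L^2(\cO,\mu;\cH_\sigma)$. The element $t^0\in V^0$ acts as multiplication by $e^{i\langle x,t^0\rangle}$. For general $g$, the vector $(\pi'(g)v)(x)$ equals $\sigma(\gamma(x)^{-1}g\gamma(y))v(y)$ up to a phase, where $y=g^{-1}x$.

Write $A_{ab}=\sum_iv_i\otimes w_i^*$ as a finite sum, with Borel functions $v_i,w_i$, and put
\[
A_{ab}(x,y)=\sum_iv_i(y)\otimes w_i(x)^*,\qquad
f^{ab}_g(x)=\sum_i\langle(\pi'(g)v_i)(x),w_i(x)\rangle .
\]
Then $f_g^{ab}\in L^1(\mu)$, and
\begin{gather}
\sum_{a,b}\iint_{\cO\times\cO}\|A_{ab}(x,y)\|_{\HS}^2\diff\mu(x)\diff\mu(y)=\|A\|_{\HS}^2,\label{kernel}\\
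\|X_A(t^0g)\|_{\HS}^2=\sum_{a,b}\bigl|\widehat{f_g^{ab}\mu}(t^0)\bigr|^2 .\label{Xnorm}
\end{gather}
For $y=g^{-1}x$ we also have $|f_g^{ab}(x)|=|\Tr(\sigma(\gamma(x)^{-1}g\gamma(y))A_{ab}(x,y))|$. In particular,
\[
\Phi_A(g)=\sum_{a,b}\|f_g^{ab}\|^2_{L^2(\mu)}\in[0,\infty]
\]
is a Borel function on $\overline G$. For fixed $x$, substitute $g=\gamma(x)h\gamma(y)^{-1}$ and apply \eqref{weil}. For every Borel set $E\subset\overline G$, this gives
\begin{equation}\label{slices}
\int_E\Phi_A(g)\diff g=\sum_{a,b}\iint_{\cO\times\cO}I^\sigma_{A_{ab}(x,y)}(E_{x,y})\diff\mu(x)\diff\mu(y),
\end{equation}
where $E_{x,y}=\overline G'\cap\gamma(x)^{-1}E\gamma(y)$.

We attach integers $d_1,\dots,d_m\geqslant0$ to $\pi$ by induction: $d_1=\dim V^0-\dim\cO$, and $d_2,\dots,d_m$ are the integers attached to $\sigma$. We write $R^{\mathbf d}=R_1^{d_1}\cdots R_m^{d_m}$, with $R^{\mathbf d}=1$ if $m=0$.

\begin{theorem}[Fourier restriction theorem]\label{restriction}
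Let $\pi$ be an irreducible projective representation of a layered group $G$. There is a constant $C$ such that
\begin{equation}\label{res}
I_A(F)\leqslant CR^{\mathbf d}\|A\|^2_{\HS}
\end{equation}
for all $R\in[1,\infty)^m$, all $R$-thin Borel sets $F$ and all operators $A$ of finite rank.
\end{theorem}

For a genuine representation and a relatively compact $F$, the dual form of \eqref{res} is the inequality $\|\pi(f)\|^2_{\HS}\leqslant CR^{\mathbf d}\|f\|_2^2$ for $f\in L^2(F)$.

\begin{proof}
We use induction on $m$. For $m=0$ the group is compact, and \eqref{res} follows from the Schur orthogonality relations.

Let $m\geqslant1$. By inner regularity we may assume that $F$ is compact. Its intersection with a coset $Vg$ is contained in $(V^s\times D)g$, where $D\subset V^0$ is a ball of radius $2R_1$. By \eqref{split}, \eqref{moyal}, \eqref{Xnorm} and \eqref{AH1},
\[
\int_V1_F(tg)|m_A(tg)|^2\diff t\leqslant c_W\int_D\|X_A(t^0g)\|^2_{\HS}\diff t^0\leqslant CR_1^{d_1}\Phi_A(g).
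\]
The last inequality is trivial when $\Phi_A(g)=\infty$.

The image $E$ of $F$ in $\overline G$ is compact and $\overline R$-thin, so every $E_{x,y}$ is $\overline R$-thin in $\overline G'$. The induction hypothesis for $\sigma$, together with \eqref{slices} and \eqref{kernel}, gives
\begin{equation}\label{Phibound}
\int_E\Phi_A(g)\diff g\leqslant CR_2^{d_2}\cdots R_m^{d_m}\|A\|^2_{\HS}.
\end{equation}
Combining the two estimates proves \eqref{res}.
\end{proof}

The same argument proves \eqref{Phibound} for every $\overline R$-thin Borel set $E\subset\overline G$.

\section{Representations attached to highest weight cones}\label{sec-cone}

In this section $G=U\rtimes L$ is a connected real algebraic group which does not satisfy \eqref{C}.

Let $V=\mathfrak u/[\mathfrak u,\mathfrak u]$ and let $b\colon U\to V$ be the natural homomorphism. The successive quotients of the lower central series of $\mathfrak u$ are quotients of tensor powers of $V$. By complete reducibility, $\mathfrak u$ is their direct sum as an $L$-module. Hence the image of $L$ in $\mathrm{GL}(V)$ is not relatively compact. Since $L=K\exp(\mathfrak a)K$, the algebra $\mathfrak a$ has a nonzero weight on $V^*$.

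Choose a weight $\lambda$ of maximal length for an inner product invariant under the Weyl group. The set of weights is invariant under this group, so we may take $\lambda$ dominant. Then $|\lambda+\alpha|>|\lambda|$ for every positive root $\alpha$, and $N_L$ fixes the weight space of $\lambda$. Let $\xi$ be a vector of this weight space which has length $1$ for a $K$-invariant norm on $V^*$. For $l\in L$, $k\in K$ and $r>0$ we have
\begin{equation}\label{cone}
l^{-1}(rk\xi)=re^{\lambda(H(l^{-1}k))}\kappa(l^{-1}k)\xi .
\end{equation}

For $u\in U$, $l\in L$ and $f\in L^2(K\times\R_{>0},\diff k\diff r/r)$, define
\[
(\Pi(ul)f)(k,r)=e^{ir\langle k\xi,b(u)\rangle}e^{-\rho(H(l^{-1}k))}f\bigl(\kappa(l^{-1}k),\,re^{\lambda(H(l^{-1}k))}\bigr).
\]
By \eqref{jac} and \eqref{cone}, $\Pi$ is a unitary representation of $G$. It is induced from the character $ul\mapsto e^{i\langle\xi,b(u)\rangle}$ of the closed solvable subgroup $U\rtimes\exp(\ker\lambda)N_L$. Unitary representations of amenable groups are tempered, and induction preserves temperedness \cite[Appendices F and G]{BHV}. Thus $\Pi$ is tempered.

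The $K$-fixed vectors of $\Pi$ are the functions of $r$ alone; they form the space $\cH^K=L^2(\R_{>0},\diff r/r)$. For $v,w\in\cH^K$ we have
\begin{equation}\label{coef}
\langle\Pi(ul)v,w\rangle=\int_Ke^{-\rho(H(l^{-1}k))}\,\psi_{v,w}\bigl(\langle k\xi,b(u)\rangle,\lambda(H(l^{-1}k))\bigr)\diff k,
\end{equation}
where
\[
\psi_{v,w}(s,t)=\int_0^\infty e^{irs}\,v(e^tr)\,\overline{w(r)}\,\frac{\diff r}r .
\]
The function $\psi_{v,w}$ is a matrix coefficient of the $ax+b$ group. That group is not unimodular, and its orthogonality relations contain an unbounded operator \cite{DM}. This is the phenomenon behind the counterexample.

Let $\pi_\xi$ be the subrepresentation of $\Pi$ generated by $\cH^K$.

\begin{proposition}\label{irred}
The representation $\pi_\xi$ is irreducible and tempered.
\end{proposition}

\begin{proof}
It is tempered because $\Pi$ is. Let $Q$ be an orthogonal projection commuting with $\pi_\xi$. It preserves $\cH^K$. The von Neumann algebra generated by $\Pi(U)$ contains the multiplications by bounded Borel functions of $rk\xi$, in particular by those of $r=|rk\xi|$. Hence $Q$ acts on $\cH^K$ as multiplication by the indicator function of a set $E\subset\R_{>0}$.

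Suppose that $E$ and its complement both have positive measure. Let $v$ and $w$ be the indicator functions of subsets of finite positive measure of $E$ and of its complement, respectively. Since $Qv=v$ and $Qw=0$, we have $\langle\Pi(g)v,w\rangle=0$ for all $g$.

On the other hand, $t\mapsto\psi_{v,w}(0,t)$ is continuous, nonnegative and has positive integral. As $\lambda\neq0$, there is $Y\in\mathfrak a$ with $\psi_{v,w}(0,\lambda(Y))>0$. For $u=1$ and $l=e^{-Y}$, the integrand of \eqref{coef} is continuous, nonnegative, and positive at $k=1$. This is a contradiction. Thus $Q$ is $0$ or $1$ on $\cH^K$, and hence on the space generated by $\cH^K$.
\end{proof}

\section{Announcement of the main theorems}

Let $G=U\rtimes L$ be a connected real algebraic group. We denote by $S$ the product of the noncompact simple factors of $L$, so that $G$ is amenable exactly when $S=\{1\}$.

\begin{theorem}[Temperedness and $c$-temperedness]\label{th-main}
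Let $G$ be a connected real algebraic group.

$(1)$ Suppose that \eqref{C} fails. Then the irreducible tempered representation $\pi=\pi_\xi$ has vectors $v_0$ and $v_T,w_T$ $(T\geqslant2)$ such that
\begin{equation}\label{domination}
|\langle\pi(g)v_T,w_T\rangle|\leqslant C\operatorname{Re}\langle\pi(g)v_0,v_0\rangle\quad(g\in G),\qquad
\|v_T\|^2\|w_T\|^2\geqslant cT,
\end{equation}
with constants independent of $g$ and $T$. Consequently no sequence of positive Borel measures satisfies \eqref{aso}. If $G$ is unimodular, $\pi$ is not $c$-tempered.

$(2)$ Suppose that \eqref{C} holds, and let $\pi$ be an irreducible tempered representation of $G$. Then $G$ is unimodular, and $\pi|_S$ is a multiple of an irreducible tempered representation $\pi_S$. If $\pi_S$ is $c$-tempered, so is $\pi$.
\end{theorem}

For amenable groups every unitary representation is tempered, and the theorem gives a complete answer.

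\begin{corollary}
For a connected, unimodular and amenable real algebraic group $G$, the following are equivalent.

$(a)$ Every irreducible unitary representation of $G$ is $c$-tempered.

$(b)$ Every irreducible unitary representation of $G$ satisfies \eqref{aso} for some sequence of positive Borel measures.

$(c)$ The group $G$ satisfies \eqref{C}.
\end{corollary}

Item $(2)$ of Theorem \ref{th-main} will be deduced from the next result, in which $G$ need not be algebraic.

\begin{theorem}[Nilpotent-by-compact groups]\label{th-nil}
Let $G$ be a connected Lie group having a closed connected nilpotent normal subgroup with compact quotient. Let $\pi$ be an irreducible unitary representation of $G$.

$(1)$ The representation $\pi$ is $c$-tempered. The sets $F_n$ can be chosen so that every compact set lies in $F_n$ for large $n$, and so that
\begin{equation}\label{HSbound}
I_A(F_n)\leqslant Cc_n\|A\|^2_{\HS}
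\end{equation}
for all $n$ and all $A$ of finite rank.

$(2)$ The map $A\mapsto m_A$ extends continuously from the Hilbert--Schmidt operators to $L^2_{\mathrm{loc}}(G)$. For all Hilbert--Schmidt operators $A,A'$,
\begin{equation}\label{HSlimit}
\lim_{n\to\infty}\frac1{c_n}\int_{F_n}m_A(g)\overline{m_{A'}(g)}\diff g=\Tr(AA'^*).
\end{equation}
\end{theorem}

An operator can then be recovered from its coefficient.

\begin{theorem}[Inversion formula]\label{inversion}
In the setting of Theorem \ref{th-nil}, every Hilbert--Schmidt operator $A$ satisfies
\[
A=\lim_{n\to\infty}\frac1{c_n}\int_{F_n}m_A(g)\,\pi(g)^*\diff g
\]
in the weak topology of the Hilbert space of Hilbert--Schmidt operators.
\end{theorem}

\section{Asymptotic lower bound for matrix coefficients}

We now show that the exponents in Theorem \ref{restriction} are attained by every nonzero operator.

\begin{proposition}[Key estimate]\label{lower}
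Let $\pi$ be an irreducible projective representation of a layered group $G$. There is a constant $c>0$ such that, for every $A$ of finite rank,
\[
\Liminf_R\ R^{-\mathbf d}I_A(B(R))\geqslant c\|A\|^2_{\HS}.
\]
\end{proposition}

\begin{proof}
For $m=0$ this is Schur orthogonality. Let $m\geqslant1$, assume the result for length $m-1$, and keep the notation of Section \ref{sec-res}.

By Theorem \ref{restriction}, the seminorms $A\mapsto(R^{-\mathbf d}I_A(B(R)))^{1/2}$ are bounded by a fixed multiple of the Hilbert--Schmidt norm. It is therefore enough to treat a dense set of operators, with a constant independent of $A$. So we assume that only finitely many entries $A_{ab}$ are nonzero. All the operators $X_A(g)$ then lie in one finite-dimensional space $\mathcal X$.

\smallskip
{\bf The first layer.} Fix $\overline R$. By \eqref{Phibound}, $\Phi_A$ is finite almost everywhere on $\overline B(\overline R)$. Let $g=s(z)$, where $z\in\overline B(\overline R)$ and $\Phi_A(z)<\infty$.

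The space $\mathcal X$ has finite dimension and $W(g)$ is unitary. Hence \eqref{moyal} shows that, for $R_1$ large in terms of $g$,
\[
\int_{|t^s|\leqslant R_1/2}|\Tr(W(t^s)W(g)X)|^2\diff t^s\geqslant\frac{c_W}2\|X\|^2_{\HS}\quad\text{for all }X\in\mathcal X .
\]
The ball of radius $R_1$ in $V$ contains the product of the balls of radius $R_1/2$ in $V^s$ and $V^0$. By \eqref{split} and \eqref{Xnorm},
\[
\int_{|t|\leqslant R_1}|m_A(tg)|^2\diff t\geqslant\frac{c_W}2\sum_{a,b}\int_{|t^0|\leqslant R_1/2}\bigl|\widehat{f_g^{ab}\mu}(t^0)\bigr|^2\diff t^0 .
\]
We apply \eqref{AH2}, and then Fatou's lemma in the variable $z$, to obtain
\begin{equation}\label{firstlayer}
\liminf_{R_1\to\infty}R_1^{-d_1}I_A(B(R))\geqslant c\int_{\overline B(\overline R)}\Phi_A(z)\diff z,
\end{equation}
where $c$ depends neither on $A$ nor on $\overline R$.

\smallskip
{\bf The remaining layers.} Let $\overline B'$ denote the boxes of $\overline G'$. For fixed $x,y\in\cO$, Lemma \ref{absorb} shows that eventually
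\[
\overline B'(\overline R/2)\subset\overline B(\overline R)_{x,y}.
\]
The induction hypothesis for $\sigma$ therefore gives
\[
\Liminf_{\overline R}\ R_2^{-d_2}\cdots R_m^{-d_m}\,I^\sigma_{A_{ab}(x,y)}\bigl(\overline B(\overline R)_{x,y}\bigr)\geqslant c\|A_{ab}(x,y)\|^2_{\HS},
\]
with $c$ independent of $A,a,b,x,y$. Insert \eqref{slices} into \eqref{firstlayer} and apply Fatou's lemma in $(x,y)$, once for each of $R_2,\dots,R_m$. The proposition now follows from \eqref{kernel}.
\end{proof}

\section{Proof of Theorem \ref{th-nil} -- Nilpotent-by-compact groups}

\noindent{\bf Proof of item (1).}
Let $N$ be the given nilpotent subgroup. Its maximal compact subgroup $T$ is a torus and is characteristic in $N$. Since $G$ is connected, $T$ is central in $G$. The group $N/T$ is simply connected, and its ascending central series makes $G/T$ a layered group. The representation $\pi$ defines an irreducible projective representation of $G/T$. It suffices to construct the sets $F_n$ in $G/T$ and take their preimages. We thus assume that $G$ is layered and $\pi$ is projective.

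Fix a unit vector $v_0$. Let $(A_l)_{l\geqslant1}$ be operators of finite rank which are dense in the Hilbert--Schmidt unit sphere, and consider the measure $J=\sum_l2^{-l}I_{A_l}$. Let $(\Omega_n)$ be an increasing sequence of compact symmetric neighborhoods of $1$ whose interiors cover $G$.

Fix $n$ and put $\alpha_i=1+i/(2n)$ for $0\leqslant i\leqslant2n$. By Proposition \ref{lower} and Lemma \ref{absorb}, we can choose $R$, depending on $n$, such that
\begin{equation}\label{choice}
I_{v_0,v_0}(B(R))\geqslant cR^{\mathbf d},\qquad
\Omega_nB(\alpha_iR)\Omega_n\subset B(\alpha_{i+1}R)\quad(0\leqslant i<2n).
\end{equation}
The constant $c$ does not depend on $n$. In particular the boxes $B(\alpha_iR)$ increase with $i$, so the $n$ sets
\[
B(\alpha_{i+1}R)\setminus B(\alpha_{i-1}R),\qquad i=1,3,\dots,2n-1,
\]
are disjoint subsets of $B(2R)$. Theorem \ref{restriction} gives $J(B(2R))\leqslant CR^{\mathbf d}$. Hence one of these sets, say $E_n$, satisfies $J(E_n)\leqslant CR^{\mathbf d}/n$. For the corresponding index $i$ we put
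\[
F_n=B(\alpha_iR).
\]

This set is relatively compact, and it contains both $\Omega_n$ and $B(R)$. Thus $c_n\geqslant cR^{\mathbf d}$, and Theorem \ref{restriction} yields
\begin{equation}\label{bigbox}
I_A(B(2R))\leqslant Cc_n\|A\|^2_{\HS}.
\end{equation}
This proves \eqref{HSbound} and \eqref{ct1}.

For $g,h\in\Omega_n$, the inclusions in \eqref{choice} and the symmetry of $\Omega_n$ give
\[
B(\alpha_{i-1}R)\subset gF_nh\subset B(\alpha_{i+1}R).
\]
Hence $F_n\mathbin{\triangle}gF_nh\subset E_n$. For each $l$ we have $c_n^{-1}I_{A_l}(E_n)\leqslant C2^l/n$. By density and \eqref{bigbox}, it follows that
\begin{equation}\label{boundary}
\lim_{n\to\infty}c_n^{-1}I_A(E_n)=0
\end{equation}
for every $A$ of finite rank. This proves \eqref{ct2}.

\medskip
\noindent{\bf Proof of item (2).}
The extension of $A\mapsto m_A$ exists by \eqref{HSbound}, since every compact set lies in some $F_n$. Denote by $Q_n(A,A')$ the expression whose limit is taken in \eqref{HSlimit}. These sesquilinear forms are uniformly bounded.

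Let $Q$ be a weak limit point of $(Q_n)$. We have $m_{\pi(h)A\pi(g)}(x)=m_A(gxh)$. So \eqref{boundary} and the Cauchy--Schwarz inequality show that
\[
Q\bigl(\pi(h)A\pi(g),\pi(h)A'\pi(g)\bigr)=Q(A,A'),
\]
first for operators of finite rank and then for all Hilbert--Schmidt operators. The representation $\pi\otimes\overline\pi$ of $G\times G$ is irreducible, so $Q$ is a multiple of the inner product. As $Q_n(A,A)=1$ for $A=v_0\otimes v_0^*$, the multiple is $1$. The bounded sequence $(Q_n)$ thus has a single weak limit point, which proves \eqref{HSlimit}. \qed

\section{Proof of Theorem \ref{inversion} -- Inversion formula}

The function $m_A$ is integrable on $F_n$, so $T_n=c_n^{-1}\int_{F_n}m_A(g)\pi(g)^*\diff g$ is a bounded operator. For $A'$ of finite rank,
\[
\Tr(T_nA'^*)=\frac1{c_n}\int_{F_n}m_A(g)\overline{m_{A'}(g)}\diff g .
\]
By \eqref{HSbound}, the right-hand side is at most $C\|A\|_{\HS}\|A'\|_{\HS}$ in modulus. Hence $T_n$ is a Hilbert--Schmidt operator with $\|T_n\|_{\HS}\leqslant C\|A\|_{\HS}$, and the identity extends to all Hilbert--Schmidt operators $A'$. By \eqref{HSlimit}, $\Tr(T_nA'^*)\to\Tr(AA'^*)$, which is the asserted weak convergence. \qed

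\section{Proof of Theorem \ref{th-main} -- Temperedness and $c$-temperedness}

\noindent{\bf Proof of item (1).}
We use the notation of Section \ref{sec-cone}. Fix a nonzero real function $\beta\in C_c^\infty((1,2))$. For $T\geqslant2$, define three vectors of $\cH^K$ by
\[
v_0(r)=r^{1/2}e^{-r},\qquad v_T(r)=\beta(r/T),\qquad w_T(r)=r\beta(r-T).
\]
The norm of $v_T$ is positive and independent of $T$, whereas
\[
\|w_T\|^2=\int_0^\infty r\beta(r-T)^2\diff r\geqslant T\int_1^2\beta(r)^2\diff r .
\]
This is the second inequality in \eqref{domination}.

A direct computation gives $\psi_{v_0,v_0}(s,t)=e^{t/2}(1+e^t-is)^{-1}$, so that
\begin{equation}\label{positive}
\operatorname{Re}\psi_{v_0,v_0}(s,t)=\frac{e^{t/2}(1+e^t)}{(1+e^t)^2+s^2}>0 .
\end{equation}
Next,
\[
\psi_{v_T,w_T}(s,t)=\int_{T+1}^{T+2}e^{irs}\beta(e^tr/T)\,\beta(r-T)\diff r .
\]
Wherever the integrand is nonzero, both $r/T$ and $e^tr/T$ lie in $(1,2)$. Hence the integral vanishes unless $|t|<\log2$. For such $t$, the function $\beta(e^tr/T)\beta(r-T)$ is supported in $(T+1,T+2)$, and it is bounded together with its first two derivatives in $r$, uniformly in $T$ and $t$. Integrating by parts twice, we get $|\psi_{v_T,w_T}(s,t)|\leqslant C(1+s^2)^{-1}$. Comparison with \eqref{positive} gives
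\[
|\psi_{v_T,w_T}(s,t)|\leqslant C\operatorname{Re}\psi_{v_0,v_0}(s,t)\qquad\text{for all }s,t\in\R,\ T\geqslant2 .
\]
The weight $e^{-\rho(H(l^{-1}k))}$ in \eqref{coef} is positive. Integration over $K$ therefore yields the first inequality in \eqref{domination}.

If \eqref{aso} held for some positive measures $\nu_n$, then squaring and integrating this inequality would give $cT\leqslant C^2\|v_0\|^4$ for all $T\geqslant2$, which is impossible. Since $c$-temperedness implies \eqref{aso}, item (1) follows from Proposition \ref{irred}.

\medskip
\noindent{\bf Proof of item (2).}
Write $L=SL_cA_z$. Here $L_c$ is the product of the compact simple factors and of the compact central torus, and $A_z$ is the identity component of the split central torus.

A bounded finite-dimensional representation of $S$ is trivial, and $A_z$ acts on $\mathfrak u$ diagonalizably with positive eigenvalues. Condition \eqref{C} thus implies that $S$ and $A_z$ centralize $U$. The group $G_1=U\rtimes L_cA_z$ commutes with $S$. It satisfies the hypothesis of Theorem \ref{th-nil}, with nilpotent normal subgroup $U\times A_z$. The intersection $Z=S\cap G_1$ is central in $S$, hence finite. Therefore $G$ is the quotient of $S\times G_1$ by a finite central subgroup of $Z\times Z$. In particular, $G$ is unimodular.

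Since $S$ is of type I, the pullback of $\pi$ to $S\times G_1$ is a tensor product $\pi_S\otimes\pi_1$ of irreducible representations. Restriction to a closed subgroup preserves temperedness, so $\pi_S$ is tempered.

Suppose that $\pi_S$ is $c$-tempered, with sets $F_n^S$, unit vector $v_0^S$ and constants $c_n^S$. Let $F_n^1$, $v_0^1$ and $c_n^1$ be given by Theorem \ref{th-nil} for $\pi_1$. The group $Z$ acts by scalars in both representations, so
\[
I_A(F)\leqslant I_A(ZF)\leqslant|Z|\,I_A(F),\qquad ZF\mathbin{\triangle}gZFh\subset Z(F\mathbin{\triangle}gFh).
\]
We may therefore assume that $F_n^S$ and $F_n^1$ are $Z$-invariant. The set $F_n=F_n^S\times F_n^1$ is then the preimage of a subset of $G$. It is enough to verify \eqref{ct1} and \eqref{ct2} on $S\times G_1$, with $v_0=v_0^S\otimes v_0^1$ and $c_n=c_n^Sc_n^1$.

Let $v=\sum_av_a\otimes e_a$ and $w=\sum_bw_b\otimes e_b$ be finite sums, where $(e_a)$ is an orthonormal basis of the space of $\pi_1$. For $x\in S$ and $y\in G_1$,
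\[
\langle\pi(x,y)v,w\rangle=\Tr(\pi_1(y)A(x)),\qquad A(x)=\sum_{a,b}\langle\pi_S(x)v_a,w_b\rangle\,e_a\otimes e_b^* .
\]
Using \eqref{HSbound} for $\pi_1$ and then \eqref{ct3} for $\pi_S$, we find
\[
I_{v,w}(F_n)\leqslant Cc_n^1\sum_{a,b}I^{\pi_S}_{v_a,w_b}(F_n^S)\leqslant Cc_n\|v\|^2\|w\|^2 .
\]
By continuity this holds for all $v,w$. It also holds for all two-sided translates of $F_n$, since translating the set amounts to replacing $v,w$ by vectors of the same norms.

Finally, for any sets $E,E',F,F'$,
\[
(E\times F)\mathbin{\triangle}(E'\times F')\subset\bigl((E\mathbin{\triangle}E')\times(F\cup F')\bigr)\cup\bigl((E\cup E')\times(F\mathbin{\triangle}F')\bigr).
\]
Thus \eqref{ct2} and \eqref{ct3} for the two factors imply \eqref{ct2} when $v$ and $w$ are pure tensors. The triangle inequality extends it to finite sums, and the uniform bound just proved extends it to all vectors. Hence $\pi$ is $c$-tempered. \qed

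\section{Appendix}

We restate and prove Lemma \ref{absorb} and Lemma \ref{AHlemma}.

\begin{lemmab}
Let $G'\to G$ be an embedding of layered groups, with boxes $B'$ and $B$. If $\Omega\subset G$ is compact and $0<\alpha<\alpha'$, then eventually $\Omega B'(\alpha R)\Omega\subset B(\alpha'R)$.
\end{lemmab}

\begin{proof}
For $m=0$ we have $B=G$. Let $m\geqslant1$. The map $\overline G'\to\overline G$ is again an embedding. By induction, the inclusion
\[
\overline\Omega\,\overline B'(\alpha\overline R)\,\overline\Omega\subset\overline B(\alpha'\overline R)
\]
holds eventually, where $\overline\Omega$ is the image of $\Omega$ in $\overline G$. Fix an $\overline R$ for which it holds, and let $s'$ and $s$ be the sections defining the boxes.

An element of $\Omega B'(\alpha R)\Omega$ has the form
\[
g\,t\,s'(x)\,h=(gtg^{-1})\cdot gs'(x)h,\qquad g,h\in\Omega,\quad|t|\leqslant\alpha R_1,\quad x\in\overline B'(\alpha\overline R).
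\]
We can write $gs'(x)h=t's(y)$ with $y\in\overline B(\alpha'\overline R)$ and $t'\in V_1$. Both $gs'(x)h$ and $s(y)$ stay in relatively compact sets independent of $R_1$, so $|t'|\leqslant M$ for some $M$ independent of $R_1$. Since $|gtg^{-1}|=|t|$, our element belongs to $B(\alpha'R)$ as soon as $(\alpha'-\alpha)R_1\geqslant M$.
\end{proof}

The second lemma is a form of the estimates of Agmon and H\"ormander \cite{AH}. We include a proof because $\cO$ need not be compact. It uses an approximate identity, as in Strichartz \cite{St}.

\begin{lemmab}
Let $\cO\subset E^*$ be a closed orbit, of codimension $d$, of a Lie group acting by affine isometries, and let $\mu$ be a positive multiple of its surface measure. Then \eqref{AH1} and \eqref{AH2} hold for all $f\in L^1(\mu)\cap L^2(\mu)$.
\end{lemmab}

\begin{proof}
Put $e=\dim E$ and $o=\dim\cO$; the case $e=0$ is trivial. The orbit is an embedded submanifold on which isometries act transitively. So for $r\geqslant1$, a ball of radius $1/r$ centered on $\cO$ has measure comparable to $r^{-o}$. A ball of radius $\tau/r$, with $\tau\geqslant1$, meets $\cO$ in a set covered by $C\tau^e$ such balls. Its measure is therefore at most $C\tau^er^{-o}$.

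Choose a radial $\varphi\in C_c^\infty(E)$ supported in the unit ball, with $0\leqslant\varphi\leqslant1$, $\varphi(0)>0$ and $\widehat\varphi\geqslant0$. A multiple of the convolution square of a small nonnegative radial bump function will do. The integral
\[
q(r)=\int_\cO\widehat\varphi(r(x-y))\diff\mu(y)
\]
does not depend on $x\in\cO$. The function $\widehat\varphi$ is rapidly decreasing and positive near $0$. The bounds on balls thus show that $q(r)$ is comparable to $r^{-o}$ for $r\geqslant1$. They also show that, for each $\varepsilon>0$, the contribution of $|x-y|>\varepsilon$ to $q(r)$ is negligible compared with $r^{-o}$ as $r\to\infty$.

Let $P_r$ be the operator on $L^2(\mu)$ with kernel $q(r)^{-1}\widehat\varphi(r(x-y))$. This kernel is symmetric and nonnegative, and has integral $1$ in each variable. By Schur's test, $\|P_r\|\leqslant1$. For $f\in C_c(\cO)$ we have $P_rf\to f$ uniformly. Hence $\langle P_rf,f\rangle\to\|f\|^2$, first for such $f$ and then for all $f\in L^2(\mu)$.

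For $f\in L^1(\mu)\cap L^2(\mu)$, Fubini's theorem gives
\[
\int_E\varphi(t/r)\,|\widehat{f\mu}(t)|^2\diff t=r^eq(r)\,\langle P_rf,f\rangle ,
\]
and $r^eq(r)$ is comparable to $r^d$. Since $\varphi(t/r)\leqslant1_{\{|t|\leqslant r\}}$, this proves \eqref{AH2}. For a suitable constant $M\geqslant1$ we also have $1_{\{|t|\leqslant r\}}\leqslant M\varphi(t/(Mr))$, which proves \eqref{AH1} for $t_0=0$. The general case follows on replacing $f(x)$ by $e^{i\langle x,t_0\rangle}f(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. \textbf{30} (1976), 1--38.

\bibitem{AL} A.-M. Aubert and A. F. La Rosa, \emph{On Kazhdan--Yom Din asymptotic Schur orthogonality for $K$-finite matrix coefficients}, arXiv preprint.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

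\bibitem{BG} A. Boyer and \L. Garncarek, \emph{Asymptotic Schur orthogonality in hyperbolic groups with application to monotony}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{DM} M. Duflo and C. C. Moore, \emph{On the regular representation of a nonunimodular locally compact group}, J. Funct. Anal. \textbf{21} (1976), 209--243.

\bibitem{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{KY} D. Kazhdan and A. Yom Din, \emph{On tempered representations}, J. Reine Angew. Math. \textbf{788} (2022), 239--280.

\bibitem{Kn} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem{Li} R. L. Lipsman, \emph{The CCR property for algebraic groups}, Amer. J. Math. \textbf{97} (1975), 741--752.

\bibitem{Ma} G. W. Mackey, \emph{Unitary representations of group extensions. I}, Acta Math. \textbf{99} (1958), 265--311.

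\bibitem{MM} M. Mandal and A. Mondal, \emph{Asymptotic Schur orthogonality relations for Heisenberg groups over local fields}, arXiv preprint.

\bibitem{Mi} H. Midorikawa, \emph{Schur orthogonality relations for certain non square integrable representations of real semisimple Lie groups}, Tokyo J. Math. \textbf{8} (1985).

\bibitem{MW} C. C. Moore and J. A. Wolf, \emph{Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. \textbf{185} (1973), 445--462.

\bibitem{Mo} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{Pe} N. V. Pedersen, \emph{Matrix coefficients and a Weyl correspondence for nilpotent Lie groups}, Invent. Math. \textbf{118} (1994), 1--36.

\bibitem{St} R. S. Strichartz, \emph{Fourier asymptotics of fractal measures}, J. Funct. Anal. \textbf{89} (1990), 154--187.

\end{thebibliography}

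\end{document}
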